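\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Sign}{Sign}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smith's question for cyclic groups of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. A. Smith asked whether a smooth action of a finite group on a sphere with exactly two fixed points has isomorphic tangent representations at those points. We answer this for every cyclic group of even order $n$. The answer is yes exactly when $n$ is $2$, $4$, $30$, $42$, $70$, $2p$ or $2p^2$, with $p$ an odd prime. The affirmative cases follow from localization formulas. For the negative cases with $n\equiv2\bmod4$ we prove a realization theorem in which all surgery and finiteness obstructions are removed exactly, without passing to multiples of the representations.
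\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In 1960, Smith \cite[p.~406]{Sm} asked whether the tangent representations agree when a finite group acts smoothly on a sphere with exactly two fixed points. We settle this question for cyclic groups of even order.

Two real representations $V$, $W$ of a finite group $G$ are \textbf{Smith equivalent} if $G$ acts smoothly on a homotopy sphere $\Sigma$ with $\Sigma^G=\{x,y\}$, $T_x\Sigma\cong V$ and $T_y\Sigma\cong W$. The action need not be effective, so a negative answer for a quotient of $G$ gives one for $G$. The basic results for the cyclic groups $\Z_n$ are the following.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(Atiyah--Bott \cite{AB}, Sanchez \cite{Sa})} If $n$ is an odd prime power, Smith equivalent representations of $\Z_n$ are isomorphic.
\item \textup{(Cappell--Shaneson \cite{CS})} If $4\mid n$ and $n\ge8$, then $\Z_n$ has non-isomorphic Smith equivalent representations.
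\end{enumerate}
\end{thm}

The first counterexamples were found by Petrie, for non-cyclic groups (see \cite{PR}). Dovermann--Petrie \cite{DP} and Dovermann--Washington \cite{DW} obtained counterexamples for certain cyclic groups of odd order, and Dovermann--Suh \cite{DS} for certain further cyclic groups of even order. We refer to \cite{PS} for the history. Our main result determines all the even orders.

\begin{thm}\label{main}
Let $n$ be even. All Smith equivalent representations of $\Z_n$ are isomorphic if and only if
\begin{equation}\label{list}
n\in\{2,\,4,\,30,\,42,\,70\},\quad\text{or}\quad n\in\{2p,\,2p^2\}\ \text{for an odd prime }p.
\end{equation}
For every other $n\equiv2\bmod4$ there is a counterexample on a standard sphere.
\end{thm}

The proof also answers the question for rational homology spheres and odd cyclic groups.

\begin{cor}\label{cor}
Let $m>1$ be odd. The group $\Z_m$ acts smoothly on a closed oriented rational homology sphere with exactly two fixed points and non-isomorphic tangent representations if and only if $m$ is not a prime, the square of a prime, $15$, $21$ or $35$.
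\end{cor}

\begin{rem}
When $4\mid n$ and $n\ge 8$, Theorem \ref{main} is Theorem \ref{known}(2), which we quote. The cases $2$, $4$, $2p$, $2p^2$ follow quickly from the method of \cite{AB,Sa}. The smallest orders $n\equiv2\bmod4$ with a negative answer are $54$ and $66$.
\end{rem}

Write $\Z_{2m}=\langle\tau\rangle\times\Gamma$, where $\tau$ has order $2$ and $\Gamma$ has odd order $m$. We build a sphere outward from the fixed set of $\tau$, starting with the following data.

\begin{defn}\label{adm}
A closed oriented $\Gamma$-manifold $F$ of dimension $4k\ge8$, possibly disconnected, is \textbf{admissible} if
\begin{enumerate}
\item $F^\Gamma$ consists of two points $x$, $y$;
\item $\dim F^H\le2k-2$ for every subgroup $H\ne1$;
\item $TF-4k$ vanishes in $KO(F)\otimes\Z_{(2)}$;
\item the intersection form on $H_{2k}(F;\Q)$ has a $\Gamma$-invariant Lagrangian.
\end{enumerate}
\end{defn}

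\begin{thm}\label{real}
If $F$ is admissible, then $\langle\tau\rangle\times\Gamma$ acts smoothly on a standard sphere with exactly two fixed points, whose tangent representations satisfy $V^\tau\cong T_xF$ and $W^\tau\cong T_yF$.
\end{thm}

The hard cases are $m=pq$ and $m=p^3$. There $T_xF-T_yF$ may have to contain characters of prime power order, and then integrality restricts the dimensions of fixed sets. This causes the three exceptions $30$, $42$, $70$. It also rules out the usual way of killing finite obstructions, which is to replace $V-W$ by a large multiple.

To prove Theorem \ref{real} we let $\Gamma$ fix a circle through $x$ and $y$, as in \cite{CS}. Then $\tau$ reverses the orientation of the fixed set of every subgroup of $\Gamma$, so these surgery problems become hyperbolic away from $2$. The scheme of surgery on fixed sets is Petrie's \cite{PR}. Our tangential structure follows an idea of Oliver \cite{Ol}, the treatment of the finiteness obstruction follows Oliver--Petrie \cite{OP}, and the Burnside ring is used as in \cite{LM}.

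Here is the plan of the paper. Section \ref{s1} proves the affirmative half of Theorem \ref{main}. Section \ref{s2} contains two lemmas on bordism and Witt classes. Admissible manifolds are constructed in Section \ref{s3}. In Section \ref{s4} we prove Theorem \ref{real} and deduce Theorem \ref{main} and Corollary \ref{cor}.

\medskip
\noindent\textbf{Notations.}
Throughout, $\Gamma$ is cyclic of odd order $m>1$, $G=\langle\tau\rangle\times\Gamma$, $n=2m$, and $\sigma$ is the real sign representation of $G$. The letters $p$, $q$ denote distinct odd primes. We say that $q$ \emph{generates modulo} $p$ if it generates $(\Z/p)^\times/\{\pm1\}$. The ring of fractions with denominators prime to $n$ is $\Z_{(n)}$. The singular set of an action is the set of points with non-trivial isotropy.

For $\beta=[S_+]-[S_-]$ in a Burnside ring we put $\beta^H=|S_+^H|-|S_-^H|$ and $\beta M=(S_+\times M)\sqcup-(S_-\times M)$. For a sum of characters $U=\bigoplus\chi_j$ we put
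\[
\nu(U)(g)=\prod_j\frac{1+\chi_j(g)}{1-\chi_j(g)}.
\]
The absolute value of $\nu(U)(g)$ depends only on the underlying real representation.

\section{Localization at two fixed points}\label{s1}

Section \ref{s11} extracts linear relations from the signature formula. In Section \ref{s12} we combine them with integrality to treat the orders in (\ref{list}).

\subsection{The signature formula}\label{s11}

Let $g$ be an orientation-preserving periodic map of a closed oriented manifold $M$, with isolated fixed points and no eigenvalue $-1$ at them. By \cite{AB,AS},
\begin{equation}\label{sig}
\Sign(g,M)=\sum_{z\in M^g}\pm\,\nu(T_zM)(g).
\end{equation}
Up to an overall convention, each sign compares the complex orientation with the given one. If the terms are multiplied by the traces of $g$ on the fibers of an equivariant complex vector bundle, the sum is still an algebraic integer. In particular, $\Z_p$ cannot act on a closed oriented manifold of positive dimension with exactly one fixed point. For odd $\ell$ we have
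\begin{equation}\label{dist}
\prod_{z^\ell=w}\frac{1+z}{1-z}=\frac{1+w}{1-w}.
\end{equation}

\begin{lemma}\label{lin}
Let $V$, $W$ be real representations of $\Gamma$ of equal dimension with $V^\Gamma=W^\Gamma=0$. Assume that $|\nu(V)(\gamma)|=|\nu(W)(\gamma)|$ for all generators $\gamma$. Let $c(\chi)$ be the multiplicity of $\chi$ in $(V-W)\otimes\C$.
\begin{enumerate}
\item If $m=p$, then $V\cong W$.
\item If $m=p^2$, and either $V^{\Z_p}=W^{\Z_p}=0$ or $V|_{\Z_p}\cong W|_{\Z_p}$, then $V\cong W$.
\item Let $m=pq$, and let $\chi$, $\lambda$ be characters of orders $p$, $q$. There are even real functions $D$ on $(\Z/p)^\times$ and $D'$ on $(\Z/q)^\times$, each of sum zero, such that
\begin{equation}\label{DD}
\begin{gathered}
c(\chi^a\lambda^b)=-D(a)-D'(b),\\
c(\chi^a)=D(a/q)-D(a),\qquad c(\lambda^b)=D'(b/p)-D'(b).
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
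Put $L(\gamma)=\sum_{\chi\neq1} c(\chi)\log|1-\chi(\gamma)|$. The hypothesis says that $L(\gamma^2)=2L(\gamma)$. Squaring permutes the generators, so $L=0$ on them.

Fix a faithful character $\alpha$. For an even primitive Dirichlet character $\psi$ of conductor $f$, and $f\mid d\mid m$, let $c_d(\psi)$ be the mean of $c(\alpha^{am/d})\psi(a)$ over $a\in(\Z/d)^\times$. These numbers determine $c$. Take Fourier coefficients of $L$. The distribution relations and the non-vanishing of Dirichlet $L$-functions at $1$ \cite[Ch.~8]{Was} give
\begin{equation}\label{four}
\sum_{f\mid d\mid m}c_d(\psi)\prod_{\ell\mid d}(1-\bar\psi(\ell))=0\quad(\psi\ne1),\qquad
\sum_{\ell^j\mid m,\ j\ge1}c_{\ell^j}(1)\log\ell=0,
\end{equation}
where $\ell$ runs over primes. This proves (1). For (2), the hypothesis makes one of $c_p(\psi)$, $c_{p^2}(\psi)$ vanish whenever $f\mid p$, and (\ref{four}) does the rest.

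In case (3), equation (\ref{four}) gives $c_{pq}(\psi)=0$ for $f=pq$, and $c_p(1)=c_q(1)=0$. Equality of dimensions gives $c_{pq}(1)=0$. This is the first formula in (\ref{DD}). Substitute it in $L$ and use $\prod_{b\ne0}(1-z\lambda^b(\gamma))=(1-z^q)/(1-z)$. Averaging over the $\Z_q$-component of $\gamma$ leaves
\[
\sum_a\bigl(c(\chi^a)-D(a/q)+D(a)\bigr)\log|1-\chi^a(\gamma)|=0.
\]
The coefficients vanish, as in (1). The last formula is symmetric.
\end{proof}

\subsection{The affirmative cases}\label{s12}

\begin{prop}\label{rhs}
Let $m$ be $p$, $p^2$, $15$, $21$ or $35$. If $\Gamma$ acts on a closed oriented rational homology sphere $F$ with $F^\Gamma=\{x,y\}$, then $T_xF\cong T_yF$.
\end{prop}

\begin{proof}
By (\ref{sig}), Lemma \ref{lin} applies to $V=T_xF$ and $W=T_yF$. Let $H\subset\Gamma$ have prime index, with $V^H\ne0$ or $W^H\ne0$. The corresponding component of $F^H$ is orientable, so it contains both fixed points, and $V|_H\cong W|_H$. This settles $m=p$ and $m=p^2$.

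In the other three cases each prime factor of $m=pq$ generates modulo the other. Suppose $V\not\cong W$. We may assume $D\ne0$ in (\ref{DD}), so $p\in\{5,7\}$. Then $V^{\Z_q}\not\cong W^{\Z_q}$, and one component $C$ of $F^{\Z_q}$ contains $x$ and $y$. Let $\dim C=2d$. Equality of the restrictions to $\Z_q$ reads $D'(b/p)=pD'(b)$. Hence $D'=0$ and $D$ is integer valued. From the formula for $c(\chi^a)$,
\begin{equation}\label{low}
d\ge\max D-\min D\ge2.
\end{equation}

Let $E$ be the $\lambda$-eigenbundle of $TF\otimes\C$ over $C$. Apply (\ref{sig}) to a generator of $\Z_p$ on $C$, twisted by $E-E_y$. With $\zeta=e^{2\pi i/p}$ we obtain
\begin{equation}\label{up}
\sum_aD(a)\zeta^a\in(1-\zeta)^d\,\Z[\zeta].
\end{equation}
Put $\mu=\sum_{0<a<p/2}D(a)a^2$. The sum in (\ref{up}) has valuation exactly $2$ if $p\nmid\mu$.

If $p=5$, the values of $D$ are $\pm e$ and the sum is $\pm e\sqrt5$. Thus $2|e|\le d\le2+4v_5(e)$. It follows that $|e|=1$, $d=2$ and $5\nmid\mu$.

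If $p=7$, let $7^j$ be the largest power of $7$ dividing $D$. The sum is real, so its valuation is even and at most $6j+4$. Thus $2\cdot7^j\le d\le6j+4$, which forces $j=0$ and $d\le4$. By (\ref{low}), the triple $(D(1),D(2),D(3))$ is $(1,-1,0)$, $(2,-1,-1)$ or $(2,-2,0)$, up to order and sign. In each case $7\nmid\mu$. So again $d=2$.

Now use localization in mod $p$ equivariant cohomology on the $4$-manifold $C$. Up to a unit, $\langle p_1(TF),[C]\rangle$ is congruent to the difference between the sums of the squared $\Z_p$-weights of $V$ and of $W$. By (\ref{DD}) this difference is
\[
(q^2-1)\mu-(q-1)\mu=q(q-1)\mu\not\equiv0\pmod p.
\]
But $F$ is a rational homology sphere of dimension greater than $4$, so $p_1(TF)$ is torsion. This is a contradiction.
\end{proof}

\begin{prop}\label{yes}
For the orders in \textup{(\ref{list})}, Smith equivalent representations are isomorphic.
\end{prop}

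\begin{proof}
By Smith theory, the fixed set of a subgroup of prime power order is $\{x,y\}$ or a connected orientable rational homology sphere. For orders $2$ and $4$, the dimensions of these sets determine the representations.

Let the order be $2m$, and write $V=V^+\oplus\sigma V^-$ and $W=W^+\oplus\sigma W^-$ with representations $V^\pm$, $W^\pm$ of $\Gamma$. Proposition \ref{rhs}, applied to $\Sigma^\tau$, gives $V^+\cong W^+$. If $m$ is a prime power, then $V|_\Gamma\cong W|_\Gamma$, by connectedness of $\Sigma^\Gamma$ or by Theorem \ref{known}(1). The same holds for any $m$ if $\sigma$ occurs in $V$ or $W$, because an involution of a closed manifold of positive dimension cannot have exactly one fixed point. In these cases $V\cong W$.

Finally let $m=pq\in\{15,21,35\}$, and suppose that $\sigma$ does not occur. Apply (\ref{sig}) to $\tau\gamma$, for generators $\gamma$ of $\Gamma$, on $\Sigma^{\Z_q}$, $\Sigma^{\Z_p}$ and $\Sigma$. We have $\nu(\sigma U)(\tau\gamma)=\nu(U)(\gamma)^{-1}$. By Lemma \ref{lin}(1), the characters of prime order occur equally often in $V^-$ and $W^-$. Lemma \ref{lin}(3) then gives $D=D'=0$ for this pair. Hence $V^-\cong W^-$.
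\end{proof}

\section{Bordism and Witt classes}\label{s2}

The lemma of Section \ref{s21} will produce null-bordisms. That of Section \ref{s22} will verify Definition \ref{adm}(4).

\subsection{The action of the Burnside ring}\label{s21}

Let $\pi$ be a finite abelian group and $\mathcal F$ a family of subgroups. Fix a $\pi$-space with a virtual $\pi$-bundle, and a dimension. Consider closed $\pi$-manifolds with isotropy in $\mathcal F$, equipped with an equivariant map to that space and a stable isomorphism between the tangent bundle and the pulled back bundle. Let $\Omega[\mathcal F]$ be their bordism group.

\begin{lemma}\label{burn}
For $\beta$ in the Burnside ring of $\pi$, a power of $\prod_{H\in\mathcal F}(\beta-\beta^H)$ annihilates $\Omega[\mathcal F]$.
\end{lemma}

\begin{proof}
By the exact sequences of \cite{CF}, it suffices to treat the relative group of two families that differ by one subgroup $H$. Take $H$-fixed sets with their normal bundles, and divide by $\pi/H$. The relative group becomes a bordism group of manifolds of bounded dimension, with a tangential structure and a map to $B(\pi/H)$. On it $\beta$ acts through a virtual covering of $B(\pi/H)$ of degree $\beta^H$. So $\beta-\beta^H$ lowers the skeletal filtration, which is finite.
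\end{proof}

\subsection{Witt classes}\label{s22}

For a closed oriented $\Gamma$-manifold $F$ of dimension $4k$, let $w(F)$ be the equivariant Witt class of $H_{2k}(F;\Q)$. It is a bordism invariant, and it vanishes exactly when there is an invariant Lagrangian. Let $\mathcal W$ be the group generated by these classes, for all $k$. Write $\Sign(F)\in RO(\Gamma)$ for the equivariant signature. The next lemma is in the spirit of \cite{ACH}.

\begin{lemma}\label{witt}
The map $\Sign:\mathcal W\to RO(\Gamma)$ has finite kernel. Moreover $\Sign(F)=0$ implies $w(F)=0$ in each of the following cases:
\begin{enumerate}
\item $m$ is a prime power;
\item $m=pq$, $q$ generates modulo $p$, the set $F^{\Z_p}$ is finite, and $|F^\Gamma|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $w(F)$ has components $w_d$ for $d\mid m$. Here $w_1$ is a symmetric form over $\Q$, and $w_d$ for $d>1$ is a hermitian form over $\Q(\zeta_d)$. Each has a unimodular lattice at every prime not dividing $m$.

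By Landherr's theorem \cite[Ch.~10]{Sch}, a hermitian form with vanishing signatures is hyperbolic if and only if its signed discriminant is a local norm at every finite prime of the real subfield. By reciprocity, one prime may be omitted. The condition holds at split primes. At an inert prime it says that the valuation is even. So only primes above $m$ matter. Together with the Hasse--Minkowski theorem for $w_1$, this proves finiteness.

In case (1) there is just one such prime, so $w_d=0$ for $d>1$. The whole form is unimodular over $\Z$ and has signature zero, so it is Witt trivial. Hence $w_1=0$.

In case (2) it suffices to prove $w_{pq}=0$. The other components then vanish, by (1) applied to the restrictions to $\Z_p$ and $\Z_q$. The real subfield of $\Q(\zeta_{pq})$ has only one prime above $q$, which we omit.

An inert prime above $p$ corresponds to a conjugation-invariant factor $A$ of the $p$-adic completion of $\Z[\zeta_q]$. Decompose the $p$-adic intersection lattice under $\Z_q$. Its $A$-part is unimodular. Rationally it is the sum of $w_q$ and the trace form of $w_{pq}$ along a totally ramified extension. Since $w_{pq}$ has even rank, the discriminants of $w_q$ and $w_{pq}$ have valuations of the same parity.

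Remove small discs around $F^{\Z_p}$ and divide by $\Z_p$. We get a manifold $Z$ whose boundary consists of lens spaces, and whose intersection form contains $w_q$. By Lefschetz duality, the valuation of the discriminant of $w_q$ is congruent modulo $2$ to the length of the $A$-part of $H_{2k-1}(\partial Z)$. This length is the number $(|F^{\Z_p}|-2)/q$ of free $\Z_q$-orbits in $F^{\Z_p}$. Now $|F^{\Z_p}|$ is the Lefschetz number of a generator of $\Z_p$. It is even, by Poincar\'e duality and $\Sign(F)=0$.
\end{proof}

\section{Admissible manifolds}\label{s3}

We give three constructions of admissible manifolds with $T_xF\not\cong T_yF$. Section \ref{s31} covers the orders for which one can take multiples. Sections \ref{s32} and \ref{s33} treat the orders $pq$ and $p^3$.

\subsection{Characters of composite order}\label{s31}

\begin{prop}\label{c1}
Suppose that $pq$ is a proper divisor of $m$, or that $m=pq$ and $q$ does not generate modulo $p$. Then there is an admissible $F$ with $T_xF\not\cong T_yF$.
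\end{prop}

\begin{proof}
We first find complex representations $A$, $B$ of equal dimension, not isomorphic over $\R$, with $\nu(A)=\nu(B)$ on generators. The order of each of their characters will be divisible by $pq$.

If $pq\ell\mid m$ for a prime $\ell$, choose characters $\theta_1\ne\theta_2^{\pm1}$ of order $pq$. Let $R_i$ be the sum of the $\ell$-th roots of $\theta_i$, and take $A=\theta_1\oplus R_2$, $B=\theta_2\oplus R_1$. If $m=pq$, take the sums $\bigoplus_a\bigoplus_{b\ne0}\chi^a\lambda^b$, where $a$ runs over one of two different cosets of $\langle q,-1\rangle$ in $(\Z/p)^\times$. In both cases (\ref{dist}) gives $\nu(A)=\nu(B)$.

Let a character have order $d_1d_2$, with $d_1,d_2>1$ coprime. It is the tangent representation at the unique fixed point of an action on the closed Riemann surface of $v^{d_1}=u^{d_2}+1$, and this action has the same kernel as the character. Taking products, we obtain stably parallelizable manifolds $F_0,\dots,F_N$, each with one fixed point, and with tangent representations
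\[
U\oplus(N-i)A\oplus iB.
\]
Here $U$ is a sum of faithful characters, chosen so that the dimension is a multiple of $4$ and Definition \ref{adm}(2) holds.

By Lemma \ref{witt}, $\mathcal W$ has a finite number $g$ of generators. Let $e$ be the order of its torsion subgroup, and take $N=(me)^g$. The differences of the $w(F_i)$ generate a subgroup $\mathcal W_0$ with $|\mathcal W_0/me\mathcal W_0|\le N$. So for some $i\ne j$,
\[
w(F_i)-w(F_j)=me\,w(F'),
\]
where $F'$ is an integral combination of differences of the $F_i$. The signature of $F'$ vanishes on generators.

The Burnside ring contains an element $\beta$ with $\beta^\Gamma=0$ and $\beta^H=m$ for $H\ne\Gamma$. The class $(m-\beta)w(F')$ has signature zero, so $e$ kills it. Thus $F=F_i-F_j-e\beta F'$ is admissible.
\end{proof}

\subsection{Order $pq$}\label{s32}

\begin{lemma}\label{triple}
For a prime $p\ge11$, there are two different multisets of three non-zero squares modulo $p$ with the same sum and the same product.
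\end{lemma}

\begin{proof}
Put $h=(p-1)/2$. There are $\binom{h+2}{3}$ multisets, and this exceeds $ph$ when $p\ge23$. For $p=11,17,19$, the number $-2$ is a square, and we take $\{1,1,1\}$ and $\{4,-\frac12,-\frac12\}$. For $p=13$ take $\{3,3,12\}$ and $\{4,4,10\}$.
\end{proof}

\begin{prop}\label{c2}
Let $m=pq$, where $p\ge11$ and $q$ generates modulo $p$. Then there is an admissible $F$ with $T_xF\not\cong T_yF$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed set of dimension six.}
By Lemma \ref{triple} there are representations $V_0=\bigoplus_{i=1}^3\chi^{v_i}$ and $W_0=\bigoplus_{i=1}^3\chi^{w_i}$ of $\Z_p$, not isomorphic over $\R$, such that
\[
\prod v_i\equiv\prod w_i\not\equiv0,\qquad\sum v_i^2\equiv\sum w_i^2\pmod p.
\]
The Adams operation $\psi^q$ permutes the $h=(p-1)/2$ non-trivial real irreducibles cyclically. So $V_0-W_0=(\psi^q-1)D$ in $RO(\Z_p)$, for some $D=\sum_{0<a<p/2}d_a\chi^a$. Comparing products of weights gives $q^{\sum d_a}\equiv\pm1$, so $h\mid\sum d_a$. After adding a constant to the $d_a$, we have $\sum d_a=0$. Comparing sums of squares gives $\sum d_aa^2\equiv0$, since $q^2\not\equiv1$.

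In $\Omega_5^{\rm Spin}(B\Z_p\times B{\rm Spin})$, consider $S(V_0)/\Z_p$ with the zero bundle and $S(W_0)/\Z_p$ with the flat virtual bundle $D$. Both classes vanish away from $p$, by transfer. At $p$ the group is detected by three mod $p$ characteristic numbers. They pair the generator of $H^1(B\Z_p;\Z/p)$ with $c_1(\chi)^2$ and with the two first Pontryagin classes. Their values are
\[
\Bigl(1,\sum v_i^2,0\Bigr)\Big/\prod v_i\qquad\text{and}\qquad\Bigl(1,\sum w_i^2,\sum d_aa^2\Bigr)\Big/\prod w_i,
\]
which agree. Choose a bordism, and make its $\Z_p$-cover $2$-connected by surgery. Capping the cover gives a closed $2$-connected $\Z_p$-manifold $C$ of dimension $6$. It has two fixed points, of types $V_0$ and $-W_0$, and it carries a virtual real $\Z_p$-bundle with fibers $0$ and $D$ there. Add many non-trivial irreducibles to make this an honest bundle $\delta$. Note that $\widetilde{KO}(C)=0$.

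\emph{Step 2: closing up.}
Let $\bar\rho$ be the reduced real regular representation of $\Z_q$, with a complex structure. Put $\xi=(\delta\otimes_\R\bar\rho)\oplus\chi\lambda$. The disc bundle $D(\xi)$ has dimension $4k$, and we may assume $k\ge m$. The action of $\Gamma$ on $S(\xi)$ is free.

Choose $a$, $b$ with $ap+bq=1$, and put $\beta=1-a[\Gamma/\Z_q]-b[\Gamma/\Z_p]$. Then $\beta^\Gamma=1$, and the mark of $\beta$ at the trivial subgroup is $0$. By Lemma \ref{burn}, for large $j$ the manifold $\beta^jS(\xi)$ bounds a free $\Gamma$-manifold whose stable tangent bundle is pulled back from $S(\xi)$. Gluing it to $\beta^jD(\xi)$ gives a closed stably parallelizable manifold $F_1$ with two fixed points, of types $V$ and $-W$. In $RO(\Gamma)$,
\[
V-W=(\psi^q-1)D-D\otimes\bar\rho\ne0.
\]
By (\ref{dist}), $\nu(V)/\nu(W)=\pm1$ on generators. Modulo a prime above $p$, this ratio is $\prod w_i/\prod v_i=1$. So $s=\Sign(F_1)$ vanishes on generators. Also $s(1)=0$.

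\emph{Step 3: the remaining signatures.}
Let $I_p\subset RO(\Z_p)$ be the augmentation ideal. For $1\ne g\in\Z_p$, the number $s(g)$ is congruent modulo $1-\zeta_q$ to a value of $s$ on a generator. Hence $s|_{\Z_p}=qs_p$ with $s_p\in I_p$.

Put $t=(1-\chi)/(1+\chi)$. The curve $v^2=u^p+1$ has a $\Z_p$-action with fixed point types $\chi^2,\chi^2,\chi^{-1}$, so its signature is $\pm t$. Replacing $\chi$ by $\chi^2$ gives the signature $\pm2t/(1+t^2)$. Evaluated on a generator, $t$ and $1+t^2$ are units of $\Z[1/2p][\zeta_p]$, and $t^2$ generates the real subring. So the signatures of products of $2k$ such curves span $I_p\otimes\Z[1/2p]$.

Thus a multiple of $s_p$ prime to $q$ is realized by products of curves, while $qs_p$ is realized by $F_1|_{\Z_p}$. An integral combination $F_p$ of these manifolds realizes $s_p$. Define $F_q$ in the same way. Then
\[
F=F_1-\Gamma\times_{\Z_p}F_p-\Gamma\times_{\Z_q}F_q
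\]
is stably parallelizable and has $\Sign(F)=0$. The set $F^{\Z_p}$ is finite, and $\dim F^{\Z_q}\le6$. By Lemma \ref{witt}(2), $F$ is admissible.
\end{proof}

\subsection{Order $p^3$}\label{s33}

In this subsection $H=\Z_{p^2}$, $d=p+1$, and $\Omega$ denotes oriented bordism localized at $p$. We call an action \emph{thin} if its singular set has dimension at most $2$ and has a stably parallelizable invariant tubular neighborhood.

\begin{lemma}\label{thin}
\begin{enumerate}
\item Every element of $\Omega_{2d-1}(BH)$ is represented by the boundary of an oriented $H$-manifold with finite singular set.
\item Let $N\in\Omega_{2d}$ and $s\in RO(H)_{(p)}$ satisfy $\Sign(N)=s(1)$. Then some $\Z_{(p)}$-combination of closed oriented thin $H$-manifolds has underlying class $N$ and equivariant signature $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a faithful character $\lambda$ of $H$. Through degree $2d$, the ring $\Omega_*$ is generated by the $\CP^{2i}$. For $2i\le p-1$, the linear action with weights $0,1,\dots,2i$ is free outside finitely many fixed points.

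Let $\mathcal G$ be the free $\Z_{(p)}$-module on the $2d$-manifolds $N\times D(U)$. Here $N$ is a possibly empty product of these $\CP^{2i}$, and $U\ne0$ is a sum of faithful characters. The skeletal filtration of $\Omega_{2d-1}(BH)$ has quotients
\begin{equation}\label{gr}
H_{2j-1}(BH)\otimes\Omega_{2d-2j},\qquad j=2,4,\dots,d.
\end{equation}
In them $N\times S(j\lambda)$ represents a generator tensored with $[N]$. So $\partial:\mathcal G\to\Omega_{2d-1}(BH)$ is onto, which proves (1).

For (2), put $t=(1-\lambda)/(1+\lambda)$. The quotient of $RO(H)_{(p)}$ by the regular representation is
\[
A=\Z_{(p)}[t^2]\Big/\Bigl(\frac{(1+t)^{p^2}-(1-t)^{p^2}}{2t}\Bigr).
\]
Thus $A/p=\mathbb F_p[t^2]/(t^{p^2-1})$ and $|A/t^2A|=p^2$. The fixed point terms in (\ref{sig}) define a map
\[
\rho:\mathcal G\to t^{-d}A,\qquad \rho(N\times D(U))=\nu(U).
\]

We claim that $\rho$ is onto. Put $f_a=t\,\nu(\lambda^a)$ for $p\nmid a$. Modulo $p$, the series
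\[
f_1,\qquad 2f_2-f_1,\qquad f_{1+p}-f_1,\qquad f_{1+2p}-2f_{1+p}+f_1
\]
have orders $0$, $2$, $p-1$ and $2p-2$ in $t$. For the last two, use $\lambda^p-1\equiv(\lambda-1)^p$. Every even number in $[0,p^2-3]$ equals $2i+(p-1)j$ with $0\le i\le(p-3)/2$ and $0\le j\le p$. It is therefore the order of a product of $d$ of these series. Nakayama's lemma proves the claim.

By (\ref{sig}), $\rho$ induces a surjection
\[
\Omega_{2d-1}(BH)/\partial(\ker\rho)\longrightarrow t^{-d}A/A.
\]
The target has order $p^d$. The kernel of $\rho$ contains every $(N-N')\times D(j\lambda)$, so by (\ref{gr}) the source has order at most $p^d$. Hence the map is bijective, and $\rho(\ker\partial)=A$. Elements of $\ker\partial$ can be closed up with free manifolds, and $H\times\CP^d$ realizes the regular representation. So every $s\in RO(H)_{(p)}$ is a signature.

It remains to adjust the underlying class. For this it suffices to realize each generator of $\Omega_{2d}$ by a thin action with constant equivariant signature. For the decomposable generators, use the linear actions above. On $\CP^{p+1}$ use the weights $0,0,1,1,2,\dots,p-1$. Take two copies, and join corresponding fixed $2$-spheres by equivariant $0$-surgeries. The normal degrees of the fixed spheres become even, so this action is thin.
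\end{proof}

\begin{prop}\label{c3}
If $m=p^3$, there is an admissible $F$ of dimension $2p+2$ with $T_xF\not\cong T_yF$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed surface.}
Let $\lambda$ be a faithful character of $\Gamma$. Put $\chi=\lambda^p$, $\omega=\lambda^{p^2}$, $\varrho=1+\omega+\dots+\omega^{p-1}$, and
\[
V=\chi\oplus\lambda\chi\varrho,\qquad W=\chi\omega\oplus\lambda\varrho.
\]
These are not isomorphic over $\R$. By (\ref{dist}), $\nu(V)=\nu(\chi)\nu(\chi\omega)=\nu(W)$ on generators.

Let $C$ be the $\Gamma/\Z_p$-cover of $S^2$ with three branch points and monodromies $1$, $-(1+p)^{-1}$, $-p(1+p)^{-1}$. It has two $\Gamma$-fixed points $x$, $y$, of types $\chi$ and $(\chi\omega)^{-1}$. Let $L$ be the line bundle of the divisor formed by $x$ and one free orbit of $\Gamma/\Z_p$. Its degree is even. Put $\xi=L\otimes\lambda\varrho$. Then $D(\xi)$ is thin, its fixed points have types $V$ and $-W$, and $\Gamma$ acts freely on $S(\xi)$.

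\emph{Step 2: closing up.}
Let $z$, $u=[p](z)$ and $v=[p](u)$ be the Euler classes of $\lambda$, $\chi$ and $\omega$ in $\Omega^*(B\Gamma)$. The transfers from $H$ form the ideal generated by $[p](v)/v$ \cite{Qu}. The quotient ring is
\[
\mO=\Omega^*[[z]]\big/\bigl([p](v)/v\bigr).
\]
It has no $p$-torsion, and $\mO/z=\Omega^*/p$. Since $[p](z)\equiv v_1z^p+\cdots$ modulo $p$, we find successively in $\mO$ that
\begin{equation}\label{ideals}
p\in v^{p-1}\mO,\qquad v\in u^p\mO,\qquad u\in z^p\mO,\qquad u/z^p\equiv v_1\bmod z.
\end{equation}
In particular $\mO$ embeds in $\mO[1/v]$.

By (\ref{ideals}), the ratios $e(\chi\omega)/u$, $e(\lambda\omega^i)/z$ and $e(\lambda\chi\omega^i)/e(\lambda\chi)$ are $1$ modulo $u^{p-1}$. Also $e(\lambda\chi)/z\equiv1$ modulo $u/z$. So $e(V)/e(W)\equiv1$ modulo $(u^{p-1},(u/z)^p)$. As $e(V)$ is a unit times $uz^p$,
\begin{equation}\label{integ}
\frac1{e(V)}-\frac1{e(W)}\in\Bigl(\frac{u^{p-2}}{z^p},\frac{u^{p-1}}{z^{2p}}\Bigr)\subset\frac u{z^p}\,z^{p(p-3)}\mO.
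\end{equation}

We use the localization theorem in bordism (cf.\ \cite{tD}). The reduced bordism of $B\Gamma$ is the cokernel of $\Omega^*(B\Gamma)\to\Omega^*(B\Gamma)[1/z]$, with a shift of degree, and induction corresponds to transfer. The class of $S(\xi)$ corresponds to the push-forward of $1/e(\xi)$ along $C$. In $\mO[1/v]$ this push-forward is the left side of (\ref{integ}).

It follows that $[S(\xi)]$ is induced from $\Omega_{2d-1}(BH)$. Away from $p$ it vanishes by transfer. By Lemma \ref{thin}(1), we can close up $D(\xi)$ to a thin $\Gamma$-manifold $F_1$ with $F_1^\Gamma=\{x,y\}$. Its signature $s$ vanishes on generators. So $s$ is induced from some $s'\in RO(H)$, and $s|_H=ps'$.

By localization again, the class of $F_1$ in $\Omega_{2d}/p$ is the reduction of (\ref{integ}) modulo $z$. This is zero if $p\ge5$. If $p=3$, it is a multiple of $v_1$ in degree $8$, hence of $[\CP^2]^2$. It is then zero because $3\mid s(1)$.

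By Lemma \ref{thin}(2), a multiple prime to $p$ of the pair $([F_1]/p,s')$ is realized by a closed thin $H$-manifold, modulo torsion in oriented bordism. The $p$-fold multiple is realized by $F_1|_H$. So the pair itself is realized, say by $F'$. The thin manifold $F_2=F_1-\Gamma\times_HF'$ has $\Sign(F_2)=0$, and all its Pontryagin numbers vanish.

\emph{Step 3: the tangent bundle.}
Let $\Phi$ be the homotopy fiber of $BSO\to BSO_{(2)}$. The map $\Phi\to BSO$ is a mod $\ell$ homology equivalence for every odd prime $\ell$, and $\Phi$ is rationally trivial. So, after inverting $2$, the relative groups of $\Omega_*^\Phi(B\Gamma)\to\Omega_*^{SO}(B\Gamma)$ are rational vector spaces, detected by relative Pontryagin numbers.

Let $T$ be a tubular neighborhood of the singular set of $F_2$, and put $Z=(F_2\setminus\operatorname{int}T)/\Gamma$. Since $m$ is odd, the tangent bundle of $T$ is $2$-locally stably trivial on $T\times_\Gamma E\Gamma$. This gives $\partial Z$ a $\Phi$-structure. The relative Pontryagin numbers of $Z$ vanish, so $[\partial Z]=0$ in $\Omega_*^\Phi(B\Gamma)[1/2]$. At $2$ it vanishes by transfer, because its cover bounds $T$.

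Replace $Z$ by a null-bordism with a $\Phi$-structure. The resulting $\Gamma$-manifold $F$ satisfies Definition \ref{adm}(1)--(3). By the $G$-signature theorem \cite{AS}, $\Sign(F)=0$. Lemma \ref{witt}(1) gives condition (4).
\end{proof}

\section{Realization on spheres}\label{s4}

We now prove Theorem \ref{real}. Sections \ref{s41} and \ref{s42} provide a tangential structure and a closed $G$-manifold carrying it. In Sections \ref{s43} and \ref{s44} we turn this manifold into a $\Z_{(n)}$-homology sphere, one fixed set at a time. Section \ref{s45} removes the remaining torsion, and Section \ref{s46} concludes.

\subsection{The tangential structure}\label{s41}

Fix an admissible $F$ of dimension $4k$, and put
\[
V=T_xF\oplus\sigma\otimes(\R\oplus U).
\]
Here $U$ is a sum of all the non-trivial characters of $\Gamma$, with large multiplicities that increase rapidly with the order of the character. For $H\subset\Gamma$ the number $d_H=\dim V^H$ is odd, and $d_\Gamma=1$. We choose the multiplicities so that
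\begin{itemize}
\item[(a)] each is at least $8k$, and $\dim V\equiv3\bmod4$;
\item[(b)] $d_H\ge2\max(d_{H'},4k)+7$ whenever $H\subsetneq H'\subset\Gamma$;
\item[(c)] each non-trivial irreducible of $H\subset\Gamma$ occurs at least $d_H$ times in $V|_H$.
\end{itemize}

Let $X_1$ be the homotopy fiber of the map of pointed $\Gamma$-spaces
\[
\Omega^\infty KO_\Gamma\longrightarrow\operatorname{Map}(E\Gamma,\Omega^\infty KO_{(2)}),
\]
and let $\theta\in\widetilde{KO}_\Gamma(X_1)$ be its tautological class. Non-equivariantly, $X_1$ is $2$-connected and has odd torsion homotopy groups. By transfer, an equivariant class on a finite complex lifts to $X_1$ as soon as its underlying class vanishes $2$-locally.

Let $B$ be the projective space of $\R^\infty\oplus\sigma^\infty$, based at a line in $\R^\infty$, and let $L$ be its tautological line bundle. Put
\[
X=\operatorname*{colim}_j\Omega^j\Sigma^j(X_1\wedge B).
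\]
The class $\theta\otimes(1-L)$ extends to $X$, because $KO_G$ is represented by an infinite loop $G$-space. Let $\eta$ be the sum of this extension and $V$.

For $H\subset\Gamma$, the homotopy groups of $X^H$ are the stable homotopy groups of $X_1^H\wedge\mathbb{RP}^\infty$. Hence:
\begin{itemize}
\item $X^H$ is connected and its homotopy groups are $2$-primary torsion;
\item $X$ is non-equivariantly contractible;
\item $X^\tau$ is simply connected and its homotopy groups are odd torsion.
\end{itemize}
The rank of $\theta^H$ is even, so $\eta^H$ is orientable over $X^H$. Looking at the base point, we see that $\tau$ reverses its orientation.

An \emph{$X$-manifold} is a compact $G$-manifold $M$ with a $G$-map $f:M\to X$ and a stable isomorphism $TM\cong f^*\eta$. For $H\subset\Gamma$, every point of $M^H$ has tangent representation $V|_H$. Moreover $M^H$ is oriented, and $\tau$ reverses its orientation. In our examples, $M^\tau$ will always have dimension $4k$ and satisfy Definition \ref{adm}(2).

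\begin{lemma}\label{surg}
Let $M$ be such an $X$-manifold, and let $P$ be $\langle\tau\rangle$ or a subgroup of $\Gamma$. Let $S^i\to M^P$ be null-homotopic in $X^P$, with $2i<\dim M^P$. Then one can do surgery on its orbit, with handles $G\times_P(D^{i+1}\times D)$, so that the structure extends over the trace.

The same holds if $2i=\dim M^P$ and $i$ is even, provided that the sphere is embedded with isotropy $P$, has disjoint translates, and has normal Euler number zero in $M^P$. The sets $M^H$ with $H\not\subset P$ do not change.
\end{lemma}

\begin{proof}
General position gives an embedding with isotropy $P$ and disjoint translates. The null-homotopy stably trivializes its normal bundle in $M$ as a $P$-bundle. On the non-trivial isotypical components this trivialization destabilizes, by (a) and (c). On the trivial component it destabilizes if $2i<\dim M^P$. In the middle dimension, the obstruction in $\pi_i(O/O(i))=\Z$ is detected by the Euler number.
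\end{proof}

\subsection{A closed manifold}\label{s42}

\begin{lemma}\label{start}
There is a closed $X$-manifold $M$ such that $M^\Gamma$ is a circle, $M^\tau$ is admissible with the same fixed point representations as $F$, and $\chi((M^\tau)^H)=2$ for all $1\ne H\subset\Gamma$.
\end{lemma}

\begin{proof}
By (a), there is a $\Gamma$-bundle $N$ over $F$ with $TF\oplus N\cong V|_\Gamma$. Lift $TF-T_xF$ to $X_1$, compatibly with the orientation. The tangent bundle of $D(\sigma N)$ is the pull-back of $V+(1-\sigma)\theta$. Using a line of type $\sigma$ in $B$, we see that $D(\sigma N)$ is an $X$-manifold.

Let $z\in\Omega[\mathcal F]$ be the class of its boundary, where $\mathcal F$ consists of the subgroups of $\Gamma$. Then $[G/\Gamma]z=0$, since $G/\Gamma\times D(\sigma N)$ has isotropy in $\mathcal F$. By Lemma \ref{burn}, $z$ is killed by a power of $2$.

The $\Gamma$-fixed set of $S(\sigma N)$ consists of two orbits. As $X^\Gamma$ is connected, each of them generates the corresponding relative bordism group, which is $\Z$ or $\Z/2$. In either case the image of $z$ is zero. So $z$ comes from the family of proper subgroups of $\Gamma$.

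Let $\Gamma_\ell\subset\Gamma$ be the subgroup of prime index $\ell$, and put $\beta=\prod_{\ell\mid m}(1+[\Gamma/\Gamma_\ell])$. Then $\beta^\Gamma=1$, and $\beta^H$ is even for $H\subsetneq\Gamma$. By Lemma \ref{burn}, $\beta^jz=0$ for some $j\ge1$. We obtain a closed $X$-manifold with $M^\tau=\beta^jF$, which is admissible.

The equivariant Euler characteristic of $M^\tau$ has the form $2+\sum_{H\ne\Gamma}n_H[\Gamma/H]$. All its marks are even and $m$ is odd, so all $n_H$ are even. For $H\ne\Gamma$, choose a representation $\R^2\oplus V'$ of $K=\langle\tau\rangle\times H$ that restricts to $V|_H$, and such that $(V')^\tau$ is a free $H$-representation of dimension $4k-2$. This is possible by (a). It is the fiber of $\eta$ at a point of $X^K$.

For a compact $3$-manifold $J\subset\R^3$, the boundary $G\times_K\partial(J\times D(V'))$ is therefore an $X$-manifold. Adding it to $M$ preserves admissibility and changes $n_H$ by $2\chi(J)$. So we can make every $n_H$ zero.

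Finally, $M^\Gamma$ is an oriented $1$-manifold on which $\tau$ reverses orientation and has two fixed points. It consists of one circle through $x$ and $y$, and of pairs of circles exchanged by $\tau$. Join these to the first circle by $0$-surgeries.
\end{proof}

\subsection{The fixed set of the involution}\label{s43}

Use Lemma \ref{surg} to make $M^\tau$ connected and simply connected. Then kill its $\Z_{(2)}$-homology in degrees less than $2k$, using odd multiples of generators, which we may take to be null-homotopic in $X^\tau$.

The module $K=H_{2k}(M^\tau;\Z_{(2)})$ is projective over $\Z_{(2)}\Gamma$, which is a product of principal ideal domains. By Lemma \ref{start} and the Lefschetz formula, its character vanishes away from $1$. The Witt class is still zero, so $K$ has a Lagrangian direct summand. The character of this summand is half that of $K$, so the summand is free.

Represent odd multiples of a basis of the Lagrangian by immersed spheres that are null-homotopic in $X^\tau$. By Definition \ref{adm}(2) they can be taken in the free part of $M^\tau$, which is simply connected. All their equivariant intersection numbers vanish. Since $2k$ is even, the self-intersection invariants also vanish after adding local double points. By \cite[Th.~5.2]{Wa}, the spheres can be embedded with disjoint translates, and then their Euler numbers are zero. Surgery on them makes $M^\tau$ a $\Z_{(2)}$-homology sphere.

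\subsection{The fixed sets of odd dimension}\label{s44}

Write $M_0$ for the complement of an invariant open disc around $x$.

\begin{prop}\label{odd}
After surgery with isotropy in proper subgroups of $\Gamma$, the set $M^P$ is a $\Z_{(p)}$-homology sphere for every non-trivial $p$-subgroup $P\subset\Gamma$, and $M$ is a $\Z_{(n)}$-homology sphere. Moreover $M$ is $(l-1)$-connected, where $\dim M=2l+1$.
\end{prop}

\begin{proof}
We treat the proper subgroups $P\subset\Gamma$ of prime power order by decreasing order, ending with $P=1$. Put $R=\Z_{(p)}$ for a non-trivial $p$-group, and $R=\Z_{(n)}$ for $P=1$. During the step for $P$, write $d_P=2l+1$ and $\Lambda=R[G/P]$. The ring $\Lambda$ is semilocal. Duality gives it the involution $\bar\tau=-\tau$, $\bar\gamma=\gamma^{-1}$.

Make $M^P$ connected, and make $\pi_1(M^P)\to\pi_1(X^P)$ injective. Then $\pi_1(M^P)$ is a finite $2$-group, and it is trivial if $P=1$. Next kill $\pi_i(M^P)\otimes R$ for $2\le i<l$; for $P=1$ do this integrally. Now $M_0^P$ has reduced $R$-homology only in degrees $l$ and $l+1$. Up to a unit of $R$, every class of degree $l$ is represented by a sphere that is null-homotopic in $X^P$.

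Let $C$ be the reduced $R$-chain complex of $M_0^P$. Let $\ell$ be a prime that divides $|G/P|$ and is not a unit in $R$. The Sylow $\ell$-subgroup of $G/P$ acts freely outside a $\Z_{(\ell)}$-acyclic subcomplex, by the earlier steps. So $C$ is perfect over $\Lambda$. By Poincar\'e duality it is equivalent to a complex of projectives in degrees $l+1$ and $l$.

Every $M_0^H$ with $H\subset G$ has Euler characteristic $1$. Indeed, $M^H$ is odd-dimensional if $\tau\notin H$, and $\chi(M^H)=2$ if $\tau\in H$. So the two projectives have the same character. For a maximal ideal $\fm$ of $\Lambda$, the two homology groups of $C\otimes^{L}\Lambda/\fm$ thus have the same dimension $r(\fm)$. Duality gives $r(\fm)=r(\bar\fm)$.

We first make $r$ constant. Let $b$ be a square matrix over $\Z[G/P]$. Surgery on trivial $l$-spheres with linking matrix $b+(-1)^{l+1}b^*$ adds the cokernel of this matrix to $H_l$; see the proof of \cite[Th.~5.8]{Wa}. Take $b=\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$, with $a$ in $\fm$ and in no other maximal ideal. This raises $r(\fm)$ and $r(\bar\fm)$ by one if $\fm\ne\bar\fm$, and raises $r(\fm)$ by two otherwise.

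It remains to adjust parities at the ideals with $\fm=\bar\fm$. These have residue characteristic $2$, so $P=1$ and $l$ is odd. On all their residue fields except $\mathbb F_2$ the involution is non-trivial. So a $1\times1$ matrix $a+\bar a$ raises $r$ by one at $\mathbb F_2$, and by zero or one, as we wish, at each of the others. We may therefore assume that $r$ is constant.

Now $C$ is equivalent to a map $\partial:\Lambda^r\to\Lambda^r$ with entries in the radical. Do surgery on $r$ generators of $H_l$. The new complex is equivalent to $\Lambda^{2r}\to\Lambda^{2r}$, with matrix
\begin{equation}\label{mat}
\begin{pmatrix}\partial&1\\ \epsilon&*\end{pmatrix}.
\end{equation}
Here $\epsilon$ records intersections with the spheres. It is a component of the duality equivalence between minimal complexes, so it is invertible. Hence (\ref{mat}) is invertible, and $M^P$ has become an $R$-homology sphere.
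\end{proof}

\subsection{Torsion prime to the group order}\label{s45}

We now have $\dim M=2l+1$ with $l$ odd, and $T=H_l(M)$ is finite of order prime to $n$. Write $T=T^+\oplus T^-$ for the eigenspaces of $\tau$. Since $\tau$ reverses orientation, both are Lagrangians for the linking form.

A finite $\Z G$-module of order prime to $n$ has projective dimension at most one. It therefore has a class in the finite group $\widetilde K_0(\Z G)$. Call such a module \emph{elementary} if it has the form $\Z[G/P]/(a)$, where $P$ is $\langle\tau\rangle$ or a proper subgroup of $\Gamma$.

\begin{lemma}\label{class}
We have $[T^+]=[Q]$ in $\widetilde K_0(\Z G)$, for some direct sum $Q$ of elementary modules.
\end{lemma}

\begin{proof}
Let $C$ be the cellular chain complex of $Y=M_0/\tau$ relative to $y$. It consists of permutation $\Z\Gamma$-modules. By Smith theory $Y$ is $\Z_{(2)}$-acyclic, so the homology of $C$ is $T^+$, in degree $l$.

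Let $p\mid m$. For every $p$-subgroup $P\subset\Gamma$, the set $Y^P=M_0^P/\tau$ is $\Z_{(p)}$-acyclic. Filter $C_{(p)}$ by these fixed sets. The filtration splits in each degree, and its quotients are acyclic complexes of projective $\Z_{(p)}[\Gamma/P]$-modules. So $C_{(p)}$ is contractible over $\Z_{(p)}\Gamma$.

For $d\mid m$, the complex $(C\otimes_{\Z\Gamma}\Z[\zeta_d])/\text{torsion}$ is free over $\Z[\zeta_d]$. By the above, its only homology is $T^+\otimes_{\Z\Gamma}\Z[\zeta_d]$. This module thus has a principal order ideal. Put $\fM=\prod_{d\mid m}\Z[\zeta_d]$. Then $T^+$ has the same composition factors as $\fM/(\alpha)$, for some $\alpha\in\fM$ prime to $n$.

For $a\in\Z[\Gamma/P]$, let $\iota_P(a)\in\fM$ be equal to $a$ in the factors where $P$ acts trivially, and to $1$ in the others. Fix $p\mid m$, and group the factors of $\fM$ by the $p$-part $P$ of their kernel in $\Gamma$. Locally at $p$, the ring $\Z[\Gamma/P]$ maps onto the product of the factors in group $P$. Hence the units map onto the units.

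Work through the $p$-subgroups in increasing order, for each $p$, and use the Chinese remainder theorem. We find that $\alpha$ is congruent modulo $m\fM$ to a product of elements $\iota_P(a_P)$, with $a_P$ prime to $n$ and $a_P\equiv1\bmod2$. Since $m\fM\subset\Z\Gamma$, the ratio is a unit of $\Z_{(n)}\Gamma$. So $[T^+]$ is an integral combination of classes of modules $\Z\Gamma/(a)$ and $\Z[\Gamma/P]/(a_P)$.

Modules of the first kind are elementary, with $P=\langle\tau\rangle$. For $P\ne\Gamma$ so are those of the second kind, because
\[
\Z[\Gamma/P]/(a_P)=\Z[G/P]\big/\bigl(1+(1+\tau)(a_P-1)/2\bigr).
\]
For $P=\Gamma$, use $\Z/a=\Z\Gamma/(1+\gamma+\dots+\gamma^{a-1})$, where $a=|a_P|$ and $\gamma$ is a generator. As $\widetilde K_0(\Z G)$ is finite, the coefficients can be made positive.
\end{proof}

\begin{lemma}\label{zero}
After further surgery we may assume that $[T^+]=0$.
\end{lemma}

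\begin{proof}
For each summand $\Z[G/P]/(a)$ of $Q$, attach to $M\times[0,1]$ an orbit of trivial $2$-handles with isotropy $P$. Then attach an orbit of $3$-handles along $a$ times the new $2$-sphere. Lemma \ref{surg} permits this. The trace $Z$ is simply connected, and $H_*(Z,M)$ is $Q$, in degree $2$.

Attach free handles of index at most $l$ to make $Z$ $(l-1)$-connected. Now $H_*(Z,M)$ is concentrated in degree $l$, where it is a projective module $K$ with $[K]=(-1)^l[Q]=-[T^+]$. Choose a direct sum $Q'$ of copies of $T^+$ with $[Q']=[K]$. After adding trivial free $l$-handles, there is a surjection $K\to Q'$ with free kernel. Attach free $(l+1)$-handles along lifts to $\pi_l(Z)$ of a basis of this kernel. At every stage the required homotopy classes come from the outgoing boundary, because the dual handles have index at least $l+2$.

We now have $H_*(Z,M)=Q'$, in degree $l$. The outgoing boundary $M'$ is $(l-1)$-connected, and duality gives exact sequences
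\[
0\to T\to H_l(Z)\to Q'\to0,\qquad
0\to\sigma\otimes\operatorname{Hom}(Q',\Q/\Z)\to H_l(M')\to H_l(Z)\to0.
\]
So $H_l(M')$ has order prime to $n$, and $[H_l(M')^+]=[T^+]+[Q']=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{zero}, there is an exact sequence
\begin{equation}\label{res}
0\to(\Z G)^r\to(\Z G)^r\to T^+\to0.
\end{equation}
Represent the $r$ generators by framed spheres in the free part of $M$, as in Lemma \ref{surg}. Their equivariant rational linking matrix is hermitian. Its entries lie in $\Z G$, because $T^+$ is Lagrangian. On the diagonal, the coefficients of $\tau$ vanish since $\bar\tau=-\tau$. The coefficients of $1$ are even, since $|T|$ is odd and the trace of the surgery is parallelizable. So the matrix has the form $b+b^*$.

A regular homotopy with one crossing changes this matrix by $\pm(gE_{ij}+\bar gE_{ji})$, where $g\in G$ and the $E_{ij}$ are matrix units. We may therefore assume that the matrix is zero.

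Let $E$ be the complement of tubular neighborhoods of the spheres and their translates. Then $H_l(E)$ is an extension of $T$ by the free module on the meridians. Its torsion consists of the classes whose linking numbers with all the spheres vanish. This torsion maps isomorphically onto the annihilator of $T^+$, which is $T^+$. So it is generated by the longitudes.

Do the surgery, with trace $Z$ and result $M'$. Then $H_l(M')$ is torsion free. The intersection form of $Z$ is zero, so $H_{l+1}(M')\cong H_{l+1}(Z)$, which is free over $\Z G$ by (\ref{res}). By duality $H_l(M')$ is free too. Surgery on a basis gives the matrix (\ref{mat}) over $\Z G$, with $\partial=0$ and $\epsilon$ invertible. The result is a homotopy sphere $\Sigma$, with $\Sigma^G=\{x,y\}$ and the required representations.

Since $\tau$ reverses orientation, $\Sigma$ has order at most $2$ in the group of homotopy spheres. Form the equivariant connected sum of $\Sigma$ and $G\times_{\langle\tau\rangle}\Sigma$ along an orbit with isotropy $\langle\tau\rangle$. This does not change the fixed points. The underlying manifold is a sum of $m+1$ copies of $\Sigma$, so it is the standard sphere.
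\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{s46}

Proposition \ref{yes} treats the orders in (\ref{list}), and Theorem \ref{known}(2) treats the other multiples of $4$.

Let $m>1$ be odd and different from $p$, $p^2$, $15$, $21$, $35$. If $m$ is a prime power, then $\Gamma$ has a quotient of order $p^3$, to which Proposition \ref{c3} applies. If $m=pq$, we may assume $p\ge11$. We then use Proposition \ref{c2} if $q$ generates modulo $p$, and Proposition \ref{c1} if it does not. In every other case some $pq$ is a proper divisor of $m$, and Proposition \ref{c1} applies.

Theorem \ref{real} now gives an action of $\Z_{2m}$ on a standard sphere with two fixed points and $V^\tau\not\cong W^\tau$. This proves Theorem \ref{main}. The fixed set of $\tau$ is an oriented rational homology sphere on which $\Z_m$ acts with two inequivalent fixed points. Together with Proposition \ref{rhs}, this proves Corollary \ref{cor}. \qed

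\end{document}
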